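\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bs}{\mathbb{S}}
\newcommand{\ov}{\overline}
\newcommand{\vep}{\varepsilon}
\newcommand{\mob}{\boldsymbol{\mu}}

\title{Sequences of the Thue-Morse type: a short proof of spectral
disjointness and of Sarnak's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
El Abdalaoui, Kasjan and Lema\'nczyk proved that, in the subshift of a
sequence of Thue-Morse type, distinct odd powers of the shift are spectrally
disjoint on the continuous part of the spectrum, and that this subshift
satisfies Sarnak's conjecture. We give a short proof of both statements. The
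key point is that for odd $r<s$ and an integer $t=(2^a-1)/s$, the binary
digits of $st$ are all equal, while those of $rt$ keep changing. No $2$-adic
valuations, cocycles or Toeplitz factors are needed.
\end{abstract}

\section{Introduction}

This note concerns the subshifts of Keane's generalized Morse sequences
\cite{Ke}. We write the letters $0,1$ as $+1,-1$. The product of two blocks is
then given by
$$
(B\times C)(i+j|B|)=B(i)C(j),\qquad 0\le i<|B|,\quad 0\le j<|C|,
$$
and a {\em generalized Morse sequence} is an infinite product
$$
x=b^0\times b^1\times\ldots,\qquad |b^i|\ge2,\quad b^i(0)=1.
$$
If every $b^i$ equals $(1,-1)$, we get the Thue-Morse sequence $\theta$, which
satisfies $\theta(2n)=\theta(n)=-\theta(2n+1)$. Following \cite{AKL}, call $x$
{\em of Thue-Morse type} if $(b^i)$ contains arbitrarily long runs of the
block $(1,-1)$. Nothing is assumed about the other blocks or their lengths.

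Fix such an $x$. Let $X\subset\{\pm1\}^{\Z}$ consist of the sequences all of
whose subwords occur in $x$, and let $T$ be the left shift. There is exactly
one invariant probability measure $\nu$ on $X$ (this is reproved below). Put
$Uf=f\circ T$ on $L^2(\nu)$. Let $\widetilde\sigma$ be the continuous part of
the maximal spectral type of $U$, and write $\rho^{(m)}$ for the image under
$z\mapsto z^m$ of a measure $\rho$ on the circle $\bs^1$. The main theorem of
El Abdalaoui, Kasjan and Lema\'nczyk \cite{AKL} has two parts. The first is
that, for positive integers $r,s$,
\begin{equation}\label{A}
\widetilde\sigma^{(r)}\perp\widetilde\sigma^{(s)}
\quad\mbox{whenever}\quad r/s\notin 2^{\Z}.
\end{equation}
The second is Sarnak's conjecture \cite{Sa} for $(X,T)$: with $\mob$ the
M\"obius function,
\begin{equation}\label{B}
\frac1N\sum_{n=1}^Nf(T^ny)\mob(n)\to0
\quad\mbox{for all } f\in C(X),\ y\in X.
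\end{equation}

M\"obius orthogonality is known for several neighbouring classes. These include
$q$-multiplicative sequences \cite{IK}, \cite{Ko}, automatic sequences
\cite{Mu}, and Morse systems under various restrictions on the blocks
\cite{AKLR}, \cite{FKLM}, \cite{Ve}. The recent preprint \cite{OA} on two-point
correlations of multiplicative functions offers another approach
to~(\ref{B}), but it is a far deeper input and does not address~(\ref{A}). We
know of no proof of the whole theorem other than that of \cite{AKL}.

We keep the outer frame of that proof, which goes back in part to \cite{ALR}.
Functions are split into even and odd ones. The even ones are nearly periodic
along orbits. On the odd ones, weak limits of powers of $U$ reduce the problem
to finding $t$ with $c(rt)\ne c(st)$, where $c$ is the correlation sequence of
$\theta$. The two main steps, however, are done differently.

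First, \cite{AKL} finds $t$ by computing the $2$-adic valuations of the
numbers $c(n)$, which takes a table of values, six lemmas and an induction with
five cases. We take $t=(2^a-1)/s$, for odd $r<s$, and observe that
$c(st)\to1/9$ while $c(rt)\to0$. This choice is the main new point. The decay
of digital correlations at integers with many digit changes is a known
phenomenon (see e.g.\ \cite{Sp}), and the fraction $r/s$ plays a related role,
as a rotation of the odometer, in \cite{AKLR}.

Second, \cite{AKL} passes from $c$ to the dynamics through Morse cocycles over
odometers, weighted operators, a description of the maximal spectral type, a
Toeplitz factor and a comparison of towers. We replace all of these by the
single identity~(\ref{block}) below, which applies to every $x$ of Thue-Morse
type at once.

Apart from textbook ergodic and spectral theory, we use two results, both only
for~(\ref{B}). One is the prime number theorem in arithmetic progressions, in
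the form $\sum_{n\le N}a_n\mob(n)=o(N)$ for periodic $(a_n)$. The other is the
criterion of K\'atai \cite{Ka} and Bourgain, Sarnak and Ziegler \cite{BSZ}:
\begin{quote}\em
If $(a_n)$ is bounded and $\sum_{n\le N}a_{rn}\ov{a_{sn}}=o(N)$ for all primes
$r\ne s$, then $\sum_{n\le N}a_n\mob(n)=o(N)$.
\end{quote}

Section~\ref{s2} deals with the sequence $c$. We prove~(\ref{A}) in
Section~\ref{s3} and~(\ref{B}) in Section~\ref{s4}.

\section{Correlations of the Thue-Morse sequence}\label{s2}

For $m\ge0$ put $c_K(m)=2^{-K}\sum_{0\le j<2^K}\theta(j)\theta(j+m)$.
Separating even and odd $j$ gives
$$
c_{K+1}(2m)=c_K(m),\qquad
c_{K+1}(2m+1)=-\tfrac12\big(c_K(m)+c_K(m+1)\big).
$$
As $c_K(0)=1$, the second relation yields $c_K(1)\to-\frac13$. By induction on
$m$, all the limits $c(m)=\lim_Kc_K(m)$ exist, and they satisfy Mahler's
recursion \cite{Ma}
\begin{equation}\label{rec}
c(1)=-\tfrac13,\qquad c(2m)=c(m),\qquad
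c(2m+1)=-\tfrac12\big(c(m)+c(m+1)\big).
\end{equation}

\begin{Lemma}\label{digits}
If $r,s$ are positive integers and $r/s\notin2^{\Z}$, then $c(rt)\ne c(st)$
for some integer $t\ge1$.
\end{Lemma}

\begin{proof}
Since $c(2m)=c(m)$, we may assume that $r$ and $s$ are odd and $r<s$. For
infinitely many $a$ the number $t=(2^a-1)/s$ is an integer, and then
$$
st=2^a-1,\qquad rt=\lfloor 2^ar/s\rfloor.
$$
By~(\ref{rec}), $c(2^{a+1}-1)=\frac16-\frac12c(2^a-1)$, so
$c(2^a-1)\to\frac19$. It therefore suffices to show that $c(n_a)\to0$, where
$n_a=\lfloor 2^ar/s\rfloor$ for all $a\ge0$.

Put $M(n)=\max\{|c(n)|,|c(n+1)|\}$. By~(\ref{rec}),
$M(n)\le M(\lfloor n/2\rfloor)$, so $M(n_a)$ is non-increasing and has a limit
$L$. Applying~(\ref{rec}) twice, we get
$$
c(4m+1)=-c(4m+3)=\tfrac14\big(c(m+1)-c(m)\big),
$$
so $|c(n)|\le\frac12M(\lfloor n/4\rfloor)$ for odd $n$. If $n\equiv1\pmod 4$,
this bound applies to both $n$ and $(n+1)/2$, whence
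$M(n)\le\frac12M(\lfloor n/8\rfloor)$.

The number $r/s$ is not a dyadic rational, so $01$ occurs infinitely often in
its binary expansion. In other words, $n_a\equiv1\pmod 4$ for infinitely many
$a$. For these $a$ we have $M(n_a)\le\frac12M(n_{a-3})$. Thus $L\le L/2$, and
$L=0$.
\end{proof}

\section{Weak limits. Spectral disjointness of powers}\label{s3}

For each $K\ge1$ choose $k\ge K$ with $b^k=\ldots=b^{k+K-1}=(1,-1)$. Set
$$
W=b^0\times\ldots\times b^{k-1},\qquad q=q_K=|W|\ge2^K,
$$
and let $\theta_K$ be the prefix of $\theta$ of length $2^K$. The sequence $x$
is a concatenation of blocks $\pm W\times\theta_K$, and by compactness so is
every $y\in X$. Thus, given $y$ and $K$, there are $d\in\Z$ and a concatenation
$(\vep_j)_{j\in\Z}$ of blocks $\pm\theta_K$ such that
$y(d+jq+i)=\vep_jW(i)$ for $0\le i<q$. Also $X=-X$, because for every $K$ the
sequence $x$ begins with $W$ followed by $-W$.

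Call $f\in C(X)$ {\em local} if it depends only on the coordinates in some
interval $[-\ell,\ell]$, {\em even} if $f(-y)=f(y)$, and {\em odd} if
$f(-y)=-f(y)$. The even and the odd local functions together span a dense
subspace of $C(X)$. For such functions, $j\in\Z$ and $\ell\le i<q-\ell$, we
have
\begin{equation}\label{block}
f(T^{d+jq+i}y)=
\begin{cases}
F(i)&\mbox{if $f$ is even,}\\
\vep_jF(i)&\mbox{if $f$ is odd,}
\end{cases}
\end{equation}
where $F(i)$ is the value of $f$ on the word $W(i-\ell)\ldots W(i+\ell)$. The
times not covered by~(\ref{block}) form at most $2\ell$ residue classes modulo
$q$. Implied constants below depend only on $f$.

The block $\theta_K$ has sum zero. Hence, by~(\ref{block}), all sufficiently
long ergodic averages of $f$ are within $O(1/q)$ of one number, namely
$\frac1q\sum_iF(i)$ or $0$, which does not depend on $y$. Letting
$K\to\infty$, we see that these averages converge uniformly to a constant. So
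$(X,T)$ is uniquely ergodic, and integrals of continuous functions can be
computed along any orbit. By uniqueness, $y\mapsto-y$ preserves $\nu$.
Therefore $L^2(\nu)=H_+\oplus H_-$, where $H_+$ and $H_-$ are the
$U$-invariant subspaces of even and odd functions.

\begin{Lemma}\label{weak}
For each $m\ge0$, both $U^{mq_K}$ and $U^{-mq_K}$ converge weakly on $H_-$ to
$c(m)\cdot Id$ as $K\to\infty$.
\end{Lemma}

\begin{proof}
Let $f$ be odd and local. At the times $n=d+jq+i$ covered by~(\ref{block}),
$$
f(T^{n+mq}y)\ov{f(T^ny)}=\vep_j\vep_{j+m}|F(i)|^2,
\qquad |f(T^ny)|^2=|F(i)|^2.
$$
As $j$ runs through one of the blocks $\pm\theta_K$, the mean of
$\vep_j\vep_{j+m}$ is within $2m2^{-K}$ of $c_K(m)$, since only the last $m$
terms can differ. Averaging over $n$ gives
$$
\langle U^{mq}f,f\rangle=c_K(m)\|f\|_2^2+O(m2^{-K}+1/q)
\longrightarrow c(m)\|f\|_2^2.
$$
Polarization and density give the claim for $U^{mq_K}$. Taking adjoints gives
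it for $U^{-mq_K}$.
\end{proof}

\begin{Lemma}\label{split}
The eigenfunctions of $U$ span a dense subspace of $H_+$.
\end{Lemma}

\begin{proof}
If $f$ is even and local, then~(\ref{block}) gives
$\|U^{mq}f-f\|_2^2=O(1/q)$ uniformly in $m$. By the mean ergodic theorem, $f$
is within $O(q^{-1/2})$ of a $U^q$-invariant function, and such a function is
a finite sum of eigenfunctions. On the other hand, $H_-$ contains no
eigenfunction $g$ of norm one, since Lemma~\ref{weak} would give
$1=|\langle U^{q_K}g,g\rangle|\to\frac13$.
\end{proof}

\begin{Prop}\label{pA}
If $x$ is of Thue-Morse type and $r/s\notin2^{\Z}$, then
$\widetilde\sigma^{(r)}\perp\widetilde\sigma^{(s)}$.
\end{Prop}

\begin{proof}
By Lemma~\ref{split}, we may take for $\widetilde\sigma$ the spectral measure
of some $f\in H_-$. Let
$\rho=\widetilde\sigma^{(r)}\wedge\widetilde\sigma^{(s)}$. Write
$d\rho=h^2\,d\widetilde\sigma^{(r)}$ with $0\le h\le1$, and put
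$g=h(U^r)f\in H_-$. Then
$$
\widehat\rho(n)=\int z^{rn}h(z^r)^2\,d\widetilde\sigma(z)
=\langle U^{rn}g,g\rangle,\qquad n\in\Z.
$$
So Lemma~\ref{weak} gives $\widehat\rho(tq_K)\to c(rt)\rho(\bs^1)$ for every
$t\ge1$. By symmetry, the same sequence tends to $c(st)\rho(\bs^1)$.
Lemma~\ref{digits} now forces $\rho=0$.
\end{proof}

\begin{Remark}
As noted in \cite{AKL}, the condition on $r/s$ is sharp. For $x=\theta$, the
spectral measure $\sigma\ll\widetilde\sigma$ of $y\mapsto y(0)$ has Fourier
coefficients $c(|m|)$, so $\sigma^{(2r)}=\sigma^{(r)}$ by~(\ref{rec}).
\end{Remark}

\section{On Sarnak's conjecture for sequences of the Thue-Morse type}\label{s4}

\begin{Prop}\label{pB}
If $x$ is of Thue-Morse type, then~(\ref{B}) holds.
\end{Prop}

\begin{proof}
Fix $y\in X$. By linearity and uniform approximation, we may assume that $f$
is local and either even or odd.

Let $f$ be even. By~(\ref{block}), outside a set of density at most $2\ell/q$,
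the sequence $f(T^ny)$ agrees with a $q$-periodic sequence bounded by
$\|f\|_\infty$. The latter is orthogonal to $\mob$, so the averages
in~(\ref{B}) are $O(1/q)$ for large $N$. Now let $K\to\infty$.

Let $f$ be odd, and let $r\ne s$ be primes. Every sequence of integers tending
to infinity has a subsequence $(N_i)$ along which
$$
\Phi(g,h)=\lim_{i\to\infty}\frac1{N_i}\sum_{n=1}^{N_i}
g(T^{rn}y)\ov{h(T^{sn}y)}
$$
exists for all $g,h\in C(X)$. By the K\'atai-Bourgain-Sarnak-Ziegler criterion,
it is enough to show that $\Phi(f,f)=0$ for every such $\Phi$. Unique
ergodicity gives
$$
\frac1N\sum_{n=1}^N|g(T^{rn}y)|^2\le\frac1N\sum_{n=1}^{rN}|g(T^ny)|^2
\longrightarrow r\|g\|_2^2,
$$
and likewise for $s$. Hence $|\Phi(g,h)|\le\sqrt{rs}\,\|g\|_2\|h\|_2$ by the
Cauchy-Schwarz inequality. Thus $\Phi$ extends to a bounded sesquilinear form
on $L^2(\nu)$, which is weakly continuous in each variable. Replacing $n$ by
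$n+1$ shows that $\Phi(U^rg,U^sh)=\Phi(g,h)$. Consequently, for all $t,K\ge1$,
$$
\Phi(U^{rtq_K}f,f)=\Phi(f,U^{-stq_K}f).
$$
As $K\to\infty$, Lemma~\ref{weak} turns this into
$c(rt)\Phi(f,f)=c(st)\Phi(f,f)$. By Lemma~\ref{digits}, $\Phi(f,f)=0$.
\end{proof}

\begin{Remark}
The two side results of \cite{AKL} on Toeplitz sequences were not needed above.
We recall their proofs for completeness.

Let $y$ lie in the subshift of a regular Toeplitz sequence. For each
$\delta>0$, it agrees with a periodic sequence outside a set of density less
than $\delta$. If $f$ is local, the same holds for $f(T^ny)$ with
$(2\ell+1)\delta$ in place of $\delta$. So~(\ref{B}) follows as in the even
case.

The counterexample without regularity can be put in closed form. For $n\ge1$,
let $m(n)\le n$ be the least $m\ge1$ with $n\equiv m\pmod{5^m}$, and set
$z(n)=\mob(m(n))$. The function $m(\cdot)$ is constant on the residue class of
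$n$ modulo $5^{m(n)}$, so $z$ is a Toeplitz sequence. At most
$\sum_{m\ge1}N/5^m=N/4$ integers $n\le N$ satisfy $m(n)\ne n$. Since the
square-free integers have density $6/\pi^2$,
$$
\liminf_{N\to\infty}\frac1N\sum_{n=1}^Nz(n)\mob(n)\ge\frac6{\pi^2}-\frac12>0.
$$
\end{Remark}

\end{document}
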